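\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Occ}{Occ}
\renewcommand{\Re}{\operatorname{Re}}

\title{\textbf{Multistate promoters: a complete characterization of stationary mRNA distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the stationary mRNA distributions that can be produced by an irreducible promoter with finitely many states. Apart from Poisson distributions, they are exactly the Poisson mixtures whose mixing density is positive on a bounded interval, is piecewise a solution of a Fuchsian equation with no true finite singularity outside that interval, and dominates the singular parts of all its own analytic continuations. This is an analog for gene expression of O'Cinneide's characterization of phase-type distributions. The main task is to build a promoter from a given density, which we do by means of finite-state programs running on a P\'olya urn. As applications, we identify the transcription rates that a distribution forces on a promoter, and decide whether splines, mixtures of cell populations, Beta products and self-regulated genes can be imitated exactly.
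\end{abstract}

\section{Introduction}

The number of transcripts of a gene varies widely among genetically identical cells, and single-cell experiments give access to its distribution. A standard explanation is that the promoter moves at random between configurations $\mathsf S_1,\dots,\mathsf S_n$, each with its own transcription rate. With $\mathsf M$ standing for mRNA, the reactions are
\begin{equation}\label{eq:model}
\mathsf S_i\xrightarrow{r_{i,j}}\mathsf S_j,\qquad
\mathsf S_i\xrightarrow{u_i}\mathsf S_i+\mathsf M,\qquad
\mathsf M\xrightarrow{d_0}\varnothing .
\end{equation}
The same process is known as the infinite-server queue in a Markovian environment \cite{OP,SG}.

Exact solutions have been found one family of promoters at a time. Two states give a Beta-Poisson mixture \cite{PY}, and cycles with one active state lead to generalized hypergeometric functions \cite{ZZ,DB}. Herbach \cite{H} unified these results through the Poisson representation: the mRNA level is Poisson with a random mean $Y$, which is the stationary position of a piecewise-deterministic process. He solved the case of refractory promoters (one active state, any transition graph), where $Y$ is a Beta product with possibly complex parameters, and a special case where $Y$ is a projection of a Dirichlet vector. He also asked what replaces these distributions in general. For an arbitrary promoter there is a recursion for the moments \cite{OP,I,H}, and Lippitt, Sethuraman and Tang \cite{LST}, building on \cite{BC,DLS}, represented $Y$ by a Markovian stick-breaking series.

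All these results start from a given promoter. In an experiment the promoter is unknown, and so is its number of states. The question then runs in the other direction: \emph{which distributions can system \eqref{eq:model} produce at all?} In this paper we answer it completely (Theorem~\ref{thm:main}). The answer consists of three conditions on the density of $Y$, none of which mentions a transition matrix. The first is a differential equation and the second is positivity. The third is less expected, since it constrains branches of the density that are reached only by leaving the real line.

The closest result in spirit is O'Cinneide's theorem \cite{OC}, which characterizes absorption times of finite Markov chains by rationality, positivity and a dominant pole (see \cite{HT} for a constructive proof). We use it as a tool. There is also a discrete-time precedent, due to Knuth and Yao \cite{KY} and Kindler and Romik \cite{KR}, who studied the smooth distributions of numbers whose binary digits are emitted by a finite Markov chain. Our problem has two additional difficulties. The densities are in general transcendental functions with several singular points, and they must arise as \emph{stationary} distributions. We handle both by showing that a promoter can sort cells according to the value of $Y$, although it has no access to $Y$. This uses Bernstein polynomials in the manner of Bernoulli factories \cite{KO,MP}.

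Section~\ref{sec:model} sets up the model. The characterization is stated in Section~\ref{sec:char}, where its conditions are shown to be necessary. The sorting mechanism is built in Section~\ref{sec:urn} and sufficiency is proved in Section~\ref{sec:real}. Applications and a discussion follow in Sections~\ref{sec:appl} and~\ref{sec:disc}, and an algebraic lemma is proved in the appendix.

\section{Mathematical model}\label{sec:model}

\subsection{Poisson representation}

We take $d_0=1$. A \emph{promoter} is an irreducible Markov chain $E_t$ on $\{1,\dots,n\}$ together with rates $u_i\geqslant0$, and $H$ denotes the transpose of its generator. Let $\dot Y_t=u_{E_t}-Y_t$. In the stationary regime, the mRNA level is distributed as $\operatorname{Poisson}(Y)$, and its distribution determines that of $Y$ \cite[Section~3]{H}. It therefore suffices to describe the possible distributions of $Y$.

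If all the $u_i$ are equal, $Y$ is constant. Otherwise an affine change of $Y$ reduces the problem to $\min u_i=0$ and $\max u_i=1$. We fix a finite set $S$ of \emph{levels}, with $\{0,1\}\subset S\subset[0,1]$. A distribution is \emph{realizable} (over $S$) if it is that of $Y$ for some promoter with $\{0,1\}\subset\{u_1,\dots,u_n\}\subset S$.

Functions on $[0,1]$ are extended by zero to $\R$, and integrable functions are identified with measures. For $s\in S$ and $\theta\in L^1(\R_+)$, set
\[
A_sg=((y-s)g)',\qquad D_{s,\tau}g(y)=e^\tau g(s+e^\tau(y-s)),\qquad T_s[\theta]g=\int_0^\infty\theta(\tau)D_{s,\tau}g\,d\tau .
\]
Thus $D_{s,\tau}$ transports a measure along $\dot y=s-y$ for a time $\tau$, and $A_s$ is the generator of this semigroup. For $\Re\lambda>0$, the resolvent $R_{s,\lambda}=T_s[e^{-\lambda\tau}]$ is given by
\begin{equation}\label{eq:res}
R_{s,\lambda}g(s\pm r)=r^{\lambda-1}\int_r^\infty t^{-\lambda}g(s\pm t)\,dt\qquad(r>0).
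\end{equation}
Taking moments shows that $x=R_{s,\lambda}g$ is the only finite measure on $[0,1]$ with $(\lambda-A_s)x=g$ in the sense of distributions on $\R$. With $\partial=d/dy$, and whenever the integrals converge,
\begin{equation}\label{eq:comm}
\partial\,T_s[\theta]=T_s[e^\tau\theta]\,\partial,\qquad T_s[\theta]A_s=-\theta(0)-T_s[\theta'] .
\end{equation}

The stationary measures $f_i=\mathbb P(E=i,\,Y\in\cdot\,)$ satisfy
\begin{equation}\label{eq:stat}
A_{u_i}f_i+\sum_jH_{i,j}f_j=0,\qquad 1\leqslant i\leqslant n.
\end{equation}
The moment vectors $c_k$ of any solution obey $(k-H)c_k=k\operatorname{Diag}(u)c_{k-1}$. Hence the solution is unique up to a scalar among finite measures on $[0,1]$.

\subsection{Open networks}

An \emph{exponential polynomial} is a real function $\sum_\lambda p_\lambda(\tau)e^{-\lambda\tau}$, with finitely many nonzero polynomials $p_\lambda$. The numbers $\lambda\in\CC$ are its \emph{exponents}. Let $\cE_+$ be the set of exponential polynomials that are positive on $(0,\infty)$ and have only one exponent of minimal real part. It is closed under products. We use the following form of O'Cinneide's theorem \cite{OC}: \emph{every integrable element of $\cE_+$ is proportional to the density of the absorption time of a finite Markov chain.}

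A \emph{network} is a finite continuous-time Markov chain whose states carry levels in $S$, and which is left almost surely. A particle running through it has a position $y$, which follows $\dot y=s-y$ at level $s$ and has no influence on the transitions. We allow instantaneous random choices. We also allow a sojourn at a fixed level to have any probability density in $\cE_+$, since such a sojourn can be expanded into finitely many states.

Suppose that a network is \emph{fed} with a finite positive measure of initial positions. Its \emph{output} is the resulting measure of exit positions. Its \emph{occupation} is the measure of the total time spent at each position.

\begin{lemma}\label{lem:close}
Suppose that a network fed with a measure $g$ has output $g$, and that its occupation $f$ is a probability measure with support $[0,1]$. Then $f$ is realizable.
\end{lemma}

\begin{proof}
Delete the states that are never visited. Let $H_0$ be the transposed subgenerator, $d$ the vector of exit rates, $a_i$ the probability that $i$ is the first state visited, and $|a|=\sum a_i>0$. The occupations $f_i$ of the states satisfy $A_{u_i}f_i+\sum_j(H_0)_{i,j}f_j+a_ig=0$, and $\sum d_jf_j=|a|g$ by assumption. So \eqref{eq:stat} holds for the irreducible transposed generator $H=H_0+ad^\top/|a|$. Levels $0$ and $1$ occur because of the support of $f$.
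\end{proof}

\section{Characterization of mixing distributions}\label{sec:char}

\subsection{Notation and definitions}

A function $x$ on $[0,1]\setminus S$ is \emph{piecewise Fuchsian} if its restriction to each component of $[0,1]\setminus S$ continues analytically along every path in $\CC\setminus S$ and solves a linear differential equation with rational coefficients having only regular singular points, infinity included. The continuations of the pieces are the \emph{branches} of $x$. Equivalently, the branches exist, span a finite-dimensional space, and grow at most like a power in sectors at the points of $S\cup\{\infty\}$. We refer to \cite{Ha} for the classical theory. These functions form an algebra $\cF$, which contains the functions $|y-s|^\lambda$ for $s\in S$ and is closed under piecewise differentiation and integration. Functions are real except in intermediate computations.

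Near $s\in S$, a branch is a convergent sum of terms
\[
c\,(z-s)^{\lambda-1}\log^k(z-s),
\]
where $k$ is bounded and $\lambda$ ranges over finitely many sequences $\lambda_0+\mathbb N$. Its \emph{singular part} is this expansion modulo power series in $z-s$. The function $x$ itself has a similar expansion on each side of $s$, which is zero outside $[0,1]$. The singular part of $x$ is this pair of expansions, modulo power series that are the same on both sides.

The terms with a given $\lambda$ form the \emph{$\lambda$-component} of a singular part. The operator $A_s-\lambda$ is nilpotent on such components. We define
\[
\ord_sx=\inf\{\Re\lambda:\ x\text{ or one of its branches has a nonzero $\lambda$-component at }s\}
\]
and $\ord x=\min_s\ord_sx$. For example, a jump has order $1$, a corner has order $2$, and $y^{a-1}$ has order $a$ at $0$.

Differentiation lowers $\ord_s$ by at most one, and multiplication by $y-s$ raises it by at least one. If $\ord x>0$, then $x$ is integrable. If $\ord x>k+1$ with $k\in\mathbb N$, then $x\in C^k(\R)$ and $x^{(k)}$ is absolutely continuous.

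For $\alpha>0$ and an integer $m\geqslant0$, we say that $x$ has \emph{type $(\alpha,m)$ at $s$} if
\[
\ord_s\,(A_s-\alpha)^mx>\alpha .
\]
This means that the only components with $\Re\lambda\leqslant\alpha$ have $\lambda=\alpha$ and are killed by $(A_s-\alpha)^m$. It is an upper bound on the singularities of all branches.

\subsection{Main result}

\begin{theorem}\label{thm:main}
A distribution on $[0,1]$ is realizable over $S$ if and only if it has a density $f$ with the following properties.
\begin{enumerate}
\item[(i)] $f$ is piecewise Fuchsian.
\item[(ii)] $f$ is bounded away from zero on compact subsets of $(0,1)$.
\item[(iii)] For each $s\in S$, there are $\alpha_s>0$, an integer $m_s\geqslant1$ and $c>0$ such that $f$ has type $(\alpha_s,m_s)$ at $s$ and
\begin{equation}\label{eq:lower}
f(y)\geqslant c\,|y-s|^{\alpha_s-1}\,\big|\log|y-s|\big|^{m_s'}\qquad\text{for $y\in(0,1)$ near $s$.}
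\end{equation}
Here $m_s'=m_s$ if $\alpha_s=1$ and $0<s<1$, and $m_s'=m_s-1$ otherwise.
\end{enumerate}
Consequently, the stationary mRNA distributions of \eqref{eq:model} are the Poisson distributions and the mixtures $\operatorname{Poisson}(a+(b-a)Y)$, where $0\leqslant a<b$ and $Y$ has such a density for some $S$.
\end{theorem}

\begin{remark}\label{rem:interior}
Assume (i) and (ii). At an interior point near which $f$ is bounded, (iii) just says that $\ord_sf>1$. At an endpoint, or where $f$ is unbounded, it says that no branch is more singular than $f$ itself, and that the leading term does not oscillate.
\end{remark}

\subsection{Necessity}

Let $(f_i)$ be the stationary solution of \eqref{eq:stat} and $f=\sum f_i$. For $s\in S$, let $B=\{i:u_i=s\}$ and let $H_B$ be the corresponding principal submatrix of $H$. Suppose that $B\neq\emptyset$. Since $B$ is a proper subset of an irreducible chain, the Perron--Frobenius theorem gives an eigenvalue $\alpha>0$ of $-H_B$ such that all other eigenvalues have real part greater than $\alpha$. Let $m$ be the size of its largest Jordan block.

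\emph{Conditions (i) and (ii).} We have $f_i=R_{u_i,q_i}\big(\sum_{j\neq i}H_{i,j}f_j\big)$ with $q_i=-H_{i,i}$. So $f_i$ is absolutely continuous apart from a possible atom at $u_i$. The vector of atoms at $s$ lies in $\ker H_B=\{0\}$, so there are none. Off $S$, equation \eqref{eq:stat} reads
\[
f_i'=-\frac1{y-u_i}\Big(f_i+\sum_jH_{i,j}f_j\Big).
\]
This is a Fuchsian system, which proves (i).

The support of $R_{s,q}g$ contains $s$ and the support of $g$ when $g\geqslant0$ is nonzero. By irreducibility, the support of every $f_i$ contains $0$ and $1$. By \eqref{eq:res}, $f_i$ is then continuous and positive on $(0,1)\setminus\{u_i\}$. Any state of level $0$ now gives (ii). If $B=\emptyset$, then $\ord_sf=\infty$ and (iii) holds by Remark~\ref{rem:interior}.

\emph{The type.} Consider the singular part at $s$ of the vector $(f_i)$, or of one of its branches. Suppose that it is nonzero, and let $\gamma$ be the least value of $\Re\lambda$ among its components. For $i\notin B$, the function $(y-u_i)f_i$ is a primitive of $-\sum_jH_{i,j}f_j$, so the components of $f_i$ have $\Re\lambda\geqslant\gamma+1$. For $\Re\lambda<\gamma+1$, the $\lambda$-component $F_\lambda$ of $(f_i)_{i\in B}$ therefore satisfies
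\[
A_sF_\lambda=-H_BF_\lambda .
\]
As $A_s-\lambda$ is nilpotent and commutes with $H_B$, a power of $H_B+\lambda$ kills $F_\lambda$. Hence $\gamma\geqslant\alpha$. Moreover, a nonzero component with $\Re\lambda\leqslant\alpha$ has $\lambda=\alpha$, and $(A_s-\alpha)^mF_\alpha=(-H_B-\alpha)^mF_\alpha=0$. So $f$ has type $(\alpha,m)$ at $s$.

\emph{The lower bound.} For $i\in B$, put $g_i=\sum_{j\notin B}H_{i,j}f_j$ and $a_i=\sum_{j\notin B}H_{i,j}$. Then
\[
(f_i)_{i\in B}=\int_0^\infty e^{\tau H_B}D_{s,\tau}g\,d\tau .
\]
Choose a nondegenerate compact interval $V\subset(0,1)$ disjoint from $S\setminus\{s\}$, with $s$ in its interior if $0<s<1$. On $V$ we have $g\geqslant ca$ for some $c>0$. All entries of $e^{H_B}a$ are positive by irreducibility, and the nonnegative matrix $e^{\tau H_B}$ has norm comparable to $\tau^{m-1}e^{-\alpha\tau}$ for large $\tau$. Therefore
\[
f(y)\geqslant c'\int_1^\infty\tau^{m-1}e^{(1-\alpha)\tau}\,\mathbf 1_V\big(s+e^\tau(y-s)\big)\,d\tau .
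\]
The indicator equals $1$ on an interval of fixed length at bounded distance from $|\log|y-s||$. If $0<s<1$, it also equals $1$ for all smaller $\tau$. This gives \eqref{eq:lower}, including the extra logarithm when $\alpha=1$. \qed

\subsection{Splitting off the singularities}

Two facts about $\cF$ will be needed for the converse. Let $\cE(\alpha,m)$ be the space of exponential polynomials made of terms $\tau^ke^{-\alpha\tau}$ with $k<m$ and terms whose exponents have real part greater than $\alpha$. Let $\cM(x)$ be the space of all $Px$, where $P$ is a differential operator with real polynomial coefficients, applied piecewise.

\begin{lemma}\label{lem:order}
Let $g\in\cF$ with $\ord g>0$, and let $\theta$ be an exponential polynomial whose exponents have real part at least $\gamma>0$. Then $T_s[\theta]g\in\cF$ and
\[
\ord_sT_s[\theta]g\geqslant\min(\gamma,\ord_sg),\qquad \ord_uT_s[\theta]g\geqslant\ord_ug+1\quad(u\neq s).
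\]
If $\theta\in\cE(\alpha,m)$ and $\ord_sg>\alpha$, then $T_s[\theta]g$ has type $(\alpha,m)$ at $s$.
\end{lemma}

\begin{proof}
Since $T_s[\tau^ke^{-\lambda\tau}]=k!\,R_{s,\lambda}^{k+1}$, it suffices to prove the inequalities for $x=R_{s,\lambda}g$. Formula \eqref{eq:res} shows that $x\in\cF$ and gives the gain at $u\neq s$. At $s$, we have $(\lambda-A_s)x=g$ on every branch, and $\lambda-A_s$ is injective on $\mu$-components for $\mu\neq\lambda$. The last assertion follows from $(\alpha-A_s)^kR_{s,\alpha}^kg=g$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $x\in\cF$ have type $(\alpha_s,m_s)$ at each $s\in S$, with $m_s\geqslant0$, and let $\nu\geqslant1$. Then
\[
x=\sum_{s\in S}T_s[\Theta_s]g_s,\qquad\Theta_s\in\cE(\alpha_s,m_s),\quad g_s\in\cM(x),\quad\ord g_s>\nu .
\]
If $m_s\geqslant1$, we can require $\Theta_s(\tau)\sim\tau^{m_s-1}e^{-\alpha_s\tau}$ as $\tau\to\infty$.
\end{lemma}

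\begin{proof}
Choose a nonconstant real polynomial $b_s$ with $\ord_sb_s(A_s)x>\nu$, having $\alpha_s$ as a root of multiplicity exactly $m_s$ and all other roots of real part greater than $\alpha_s$. Choose polynomials $\chi_s$ with sum $1$ such that $\chi_s$ vanishes to very high order on $S\setminus\{s\}$. Then $g_s=b_s(A_s)(\chi_sx)$ has order greater than $\nu$ at every point.

All the intermediate functions $A_s^k(\chi_sx)$ have positive order at $s$ and order greater than $1$ elsewhere. So the equation defining $g_s$ holds in the sense of distributions. Applying the resolvents at the roots of $b_s$ gives $\chi_sx=T_s[\Theta_s]g_s$, where $\Theta_s$ has Laplace transform $1/b_s(-z)$. Finally, rescale $\Theta_s$ and $g_s$.
\end{proof}

\section{Underlying urn structure}\label{sec:urn}

In this section we build networks that split a Beta distribution into prescribed pieces. It is easier to describe their paths backward in time.

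\subsection{Urn programs}

Let $\beta_{i,j}$ be the $\operatorname{Beta}(i,j)$ density. For integers $i,j\geqslant2$, $q=i+j-1$ and every level $s$,
\begin{align}
\beta_{i,j}&=\tfrac i{i+j}\,\beta_{i+1,j}+\tfrac j{i+j}\,\beta_{i,j+1},\label{eq:draw}\\
\beta_{i,j}&=qR_{s,q}\big(s\,\beta_{i-1,j}+(1-s)\,\beta_{i,j-1}\big).\label{eq:wait}
\end{align}
Indeed, differentiation gives $(q-A_1)\beta_{i,j}=q\beta_{i-1,j}$ and $(q-A_0)\beta_{i,j}=q\beta_{i,j-1}$, and $A_s=sA_1+(1-s)A_0$. For $s\in\{0,1\}$, these are the identities behind the stick-breaking construction of the Dirichlet process \cite{Se}.

Fix an integer $L\geqslant2$ and put $\omega=\beta_{L,L}$. A \emph{program} is a randomized procedure with finitely many internal states that keeps an urn $(i,j)$ with $i,j\geqslant L$. Besides making random choices, it can take two kinds of steps.
\begin{itemize}
\item \emph{Draw.} The urn becomes $(i+1,j)$ with probability $i/(i+j)$, and $(i,j+1)$ otherwise.
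\item \emph{Wait at level $s\in S$.} An exponential time $\tau$ of rate $i+j-1$ elapses. Independently of $\tau$, the urn becomes $(i-1,j)$ with probability $s$, and $(i,j-1)$ otherwise. The program may also receive a \emph{reading}, which is a symbol $k$ chosen with probability $\kappa_k(\tau)$. Here the $\kappa_k$ are finitely many elements of $\cE_+$ with sum $1$.
\end{itemize}
A program must stop almost surely, with its urn at $(L,L)$. It then pays a real number $\xi$ determined by its final state.

Let $(s_1,\tau_1),\dots,(s_r,\tau_r)$ be the waits of a run, let $Z\sim\omega$ be independent of the run, and set
\[
Y=F_1\circ\dots\circ F_r(Z),\qquad F_k(y)=s_k+e^{-\tau_k}(y-s_k).
\]
By \eqref{eq:draw} and \eqref{eq:wait}, $Y\sim\beta_{i,j}$ for every program started from $(i,j)$. We say that the program \emph{computes} the signed measure $\mathbb E[\xi\,;Y\in dy]$. Its \emph{cost} is the expected sum of $\beta_{i,j}/(i+j-1)$ over its waits, where $(i,j)$ is the urn at the beginning of the wait. A cost is always $\omega$ times a nonnegative polynomial.

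\begin{lemma}\label{lem:reverse}
Suppose that a program started from $(L,L)$ computes $g$, with payoff in $[0,\Lambda]$ and cost $c$. Then there is a network with two exits which, when fed with $\Lambda\omega$, has outputs $g$ and $\Lambda\omega-g$ and occupation $\Lambda c$.
\end{lemma}

\begin{proof}
View the program as a directed graph whose initial vertex has no incoming edge. An edge $e:v\to v'$ has probability $p_e$. It is either instantaneous or a sojourn with density proportional to some $\kappa_k(\tau)e^{-q\tau}\in\cE_+$. Let $n_v$ be the expected number of visits to $v$, and delete the vertices with $n_v=0$.

The particle chooses a terminal vertex $v$ with probability $n_v$, and is assigned to the first exit with probability $\xi_v/\Lambda$. It then moves backward, leaving $v'$ along $e:v\to v'$ with probability $n_vp_e/n_{v'}$, until it reaches the initial vertex. The probability of each reversed path telescopes to that of the original path. So the exit position is $Y$, and the outputs are as stated.

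Given the run up to a wait at $(i,j)$ and the duration of that wait, the particle begins the corresponding sojourn with distribution $s\beta_{i-1,j}+(1-s)\beta_{i,j-1}$. By \eqref{eq:wait}, this sojourn contributes $\beta_{i,j}/(i+j-1)$ to the occupation.
\end{proof}

We shall use the following operations freely. An \emph{idle cycle} at $(i,j)$ is a draw followed by the wait at level $1$ or $0$ that undoes it. It lasts an exponential time of rate $i+j$ and costs $\beta_{i,j}/(i+j)$. To \emph{run down} is to reach $(L,L)$ by waits at levels $1$ and $0$, and to \emph{abort} is to run down and pay $0$. A function computable from one urn is computable from any componentwise smaller urn: try to reach the larger one by draws, abort on failure, and rescale the payoff. Linear combinations are computed by choosing a program at random and rescaling.

\subsection{Elementary computations}

\begin{lemma}\label{lem:poly}
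Let $p$ be a polynomial and $\|p\|=\max_{[0,1]}|p|+\max_{[0,1]}|p'|$.
\begin{enumerate}
\item[(a)] If $x$ is computed with $|\xi|\leqslant\Lambda$ and cost $c$, then $px$ is computed from the same urn with payoff bounded by $2\|p\|\Lambda$ and cost at most $c+2\omega$.
\item[(b)] If $p>0$ on $[0,1]$, then $p\omega$ is computed from $(L,L)$ with a nonnegative payoff.
\item[(c)] If $p>0$ on $[0,1]$, then $p\omega$ is the cost of a program started from $(L,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=\sum_kb_k\binom dky^k(1-y)^{d-k}$. As $d\to\infty$, it is classical that $b_k-p(k/d)$ and $d(b_{k+1}-b_k)-p'(k/d)$ tend to zero uniformly in $k$. We take $d$ large.

(a) Extend the run forever by idle cycles at $(L,L)$, and lay its waits end to end on a time axis. If $s(t)$ is the level at time $t$, we may take $Y=\int_0^\infty e^{-t}s(t)\,dt$. Place $d$ marks at independent exponential times of rate $1$, and call a mark at time $t$ a success with probability $s(t)$. Given the run, the marks are independent trials with success probability $Y$.

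A program can follow these trials. Among $l$ remaining marks, the number that fall in a wait is binomial with parameters $l$ and $1-e^{-\tau}$. This is a reading, and it can be combined with the original one because $\cE_+$ is closed under products.

Let $\sigma_l$ be the number of successes among the first $l$ marks in order of time. The payoff $\xi b_{\sigma_d}$ computes $px$. To reduce the cost we randomize a telescoping sum, as is done in unbiased simulation \cite{RG}. Choose $l$ uniformly in $\{1,\dots,d\}$ at the start, and pay
\[
\xi\,\big(b_0+d\,(b_{\sigma_l}-b_{\sigma_{l-1}})\big).
\]
Averaging over $l$ gives $\xi b_{\sigma_d}$, and the bound on the payoff holds. We may stop at the first return to $(L,L)$ at which the original run is over and the $l$-th mark has been seen. The time of that mark is exponential of rate $1$ and independent of the run. So at most $2L+1$ idle cycles are needed on average, and each costs $\omega/2L$.

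(b) Apply this construction to the program that stops at once, wait for all the marks, and pay $b_{\sigma_d}>0$.

(c) We have $p\omega=\sum a_{i,j}\beta_{i,j}$, where the sum is over $i,j\geqslant L$ with $i+j=2L+d$, and all $a_{i,j}>0$. The cost $c_0$ of drawing $d$ times and running down is a combination of the same densities. So $p\omega-\eta c_0$ still has positive coefficients for small $\eta>0$. With probability $1-\eta$, stop at once. Otherwise draw $d$ times, make a geometric number of idle cycles with a suitable mean depending on the urn reached, and run down.
\end{proof}

\begin{lemma}\label{lem:prepend}
Let $N\geqslant L$ and $q=2N+1$, and consider programs started from $(N+1,N+1)$.
\begin{enumerate}
\item[(a)] If $(\kappa_k)$ is a reading and each $x_k$ is computed with $|\xi|\leqslant\Lambda$ and cost at most $C\omega$, then $N\sum_kT_s[\kappa_ke^{-q\tau}]x_k$ is computed with $|\xi|\leqslant\Lambda$ and cost at most $(C+C_N)\omega$.
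\item[(b)] If $x$ is computed with these bounds and $\theta\in\cE(q,0)$, then $T_s[\theta]x$ is computed with $|\xi|\leqslant\Lambda\sup_\tau|\theta(\tau)e^{q\tau}|$ and cost at most $(C+C_N)\omega$.
\end{enumerate}
Here $C_N$ depends only on $N$ and $L$.
\end{lemma}

\begin{proof}
Wait at level $s$, with reading $k$, and draw once. The urn is back at $(N+1,N+1)$ with probability $N/q$. In that case run the program for $x_k$, and otherwise abort. This proves (a). For (b), let $\eta>0$ be the supremum, take $\kappa_\pm=\frac12\pm\theta e^{q\tau}/4\eta$ and $x_\pm=\pm x$, and multiply the payoff by $2\eta/N$.
\end{proof}

\subsection{Computing smooth Fuchsian functions}

A sequence of functions is \emph{null} if its terms are computed from $(L,L)$ with $\sup|\xi|\to0$ and with costs bounded by a fixed multiple $C\omega$. We can always take $C=1$, by running each program with probability $1/C$ and rescaling. Sums of null sequences are null. We also note that, by Taylor's formula,
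\begin{equation}\label{eq:taylor}
\|x/\omega\|_{C^1[0,1]}\leqslant C\|x\|_{C^L}\qquad\text{for $x\in C^L(\R)$ supported in $[0,1]$.}
\end{equation}

\begin{proposition}\label{prop:approx}
Let $x\in\cF$ with $\ord x>2L+1$. There are polynomials $p_k$ converging to $x/\omega$ in $C^1[0,1]$ such that the sequence $x-p_k\omega$ is null.
\end{proposition}

\begin{proof}
Let $Jg(y)=\int_{-\infty}^yg$. Lemma~\ref{lem:okubo} provides finitely many integrable functions $\varphi_a$ on $[0,1]$, levels $s_a$ and a real matrix $K$ with
\begin{equation}\label{eq:okubo}
-A_{s_a}\varphi_a=\sum_bK_{a,b}\varphi_b ,
\end{equation}
such that every $g\in\cM(x)$ of order greater than an integer $\nu\geqslant0$ is a linear combination of functions $J^j\varphi_a$ with $j\geqslant\nu$. Fix an integer $N\geqslant L$ with $\sum_b|K_{a,b}|\leqslant N/2$ for all $a$, and put $q=2N+1$. In this proof, ``computable'' means computable from $(N+1,N+1)$.

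\medskip
\emph{Step 1: every $g\in\cM(x)$ with $\ord g>q+1$ is computable.} The point is that integration makes \eqref{eq:okubo} diagonally dominant. Fix $j>q$. Since $A_sJ=J(A_s+1)$,
\[
(j-A_{s_a})J^j\varphi_a=\sum_bK_{a,b}J^j\varphi_b .
\]
On $(1,\infty)$, the function $J^j\varphi_a$ equals a polynomial $P_a$, and these polynomials satisfy the same system. The function $\psi_a=J^j\varphi_a-P_a\,J\beta_{N+1,N+1}$ is supported in $[0,1]$, and
\begin{equation}\label{eq:loop}
\psi_a=R_{s_a,j}\Big(\sum_bK_{a,b}\psi_b+e_a\Big),\qquad e_a=(y-s_a)P_a\,\beta_{N+1,N+1}.
\end{equation}
Running down computes $\beta_{N+1,N+1}$, so $e_a$ is computable by Lemma~\ref{lem:poly}(a).

Consider the following program, which remembers an index $a$ and a sign. It waits at level $s_a$, with a reading that is a success with probability $e^{-(j-q)\tau}$, and draws once. It aborts unless the reading is a success and the urn is back at $(N+1,N+1)$. If it has not aborted, it does one of three things:
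\begin{itemize}
\item with probability $|K_{a,b}|/N$, it multiplies the sign by that of $K_{a,b}$ and restarts with index $b$;
\item with probability $1/2$, it runs a program for $2e_a/N$ and multiplies the payoff by the sign;
\item otherwise it aborts.
\end{itemize}
The measures computed from the various initial indices solve \eqref{eq:loop}. This system is a contraction in total variation, so these measures are the $\psi_a$.

Finally, when $g$ is written as a combination of the $J^j\varphi_a$, the polynomial tails cancel because $g$ vanishes on $(1,\infty)$. So $g$ is the same combination of the corresponding functions $\psi_a$.

\medskip
\emph{Step 2: reduction to very smooth functions.} By Lemma~\ref{lem:split}, $x=\sum_sT_s[\Theta_s]g_s$ with $\Theta_s\in\cE(2L+1,0)$, $g_s\in\cM(x)$ and $\ord g_s>q+4$. The function $\Theta_se^{(2L+1)\tau}$ is a continuous function of $e^{-\tau}\in[0,1]$ that vanishes at $0$. By Weierstrass' theorem, there are combinations $\Theta_{s,k}$ of the $e^{-l\tau}$ with integers $l>q+4$ such that
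\[
\sup_\tau|\Theta_s-\Theta_{s,k}|\,e^{(2L+1)\tau}\to0 .
\]
Put $x_k=\sum_sT_s[\Theta_{s,k}]g_s$. The sequence $x-x_k$ is null, by Step~1 and Lemma~\ref{lem:prepend}(b) with $L$ in place of $N$. It tends to zero in $C^L$ by \eqref{eq:comm}. Moreover $\ord x_k>q+4$, and $x_k'''=\sum_sT_s[e^{3\tau}\Theta_{s,k}]g_s'''$ is computable by Step~1 and Lemma~\ref{lem:prepend}(b).

By \eqref{eq:taylor} and a diagonal argument, we may therefore assume that $\ord x>q+4$ and that $v=x'''$ is computable.

\medskip
\emph{Step 3: integral operators.} Let $e(t,y)$ be a polynomial. Expand
\[
(1-t)^q\,e\big(t,1-z(1-t)\big)=\sum_l\pi_l(t)B_l(z)
\]
in a Bernstein basis $(B_l)$ of high degree. Then $\|\pi_l\|$ is at most a constant, depending only on $q$, times the $C^1$ norm of $e$ on the triangle $\{0\leqslant t\leqslant y\leqslant1\}$. The substitution $z=e^{-\tau}=(1-y)/(1-t)$ gives
\[
(1-y)^{q-1}\int_0^ye(t,y)v(t)\,dt=\sum_lT_1\big[B_l(e^{-\tau})e^{-q\tau}\big](\pi_lv).
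\]
By Lemmas~\ref{lem:poly}(a) and~\ref{lem:prepend}(a), the left side forms a null sequence when $e\to0$ in $C^1$ on the triangle. By symmetry, so does $y^{q-1}\int_y^1e(t,y)v(t)\,dt$ when $e\to0$ in $C^1$ on $\{0\leqslant y\leqslant t\leqslant1\}$.

\medskip
\emph{Step 4: approximation by polynomial kernels.} Choose a polynomial $\chi$ divisible by $(1-y)^{q+1}$ such that $1-\chi$ is divisible by $y^{q+1}$. Since $v$ is orthogonal to quadratic polynomials,
\[
x(y)=\int_0^1G(t,y)v(t)\,dt,\qquad G(t,y)=\tfrac12(y-t)^2\big(\chi(y)-\mathbf 1_{t>y}\big),
\]
and $G$ is $C^1$ on the square. Let $\eta_\varepsilon(y)$ be a smooth cutoff, equal to $0$ within distance $\varepsilon$ of $\{0,1\}$ and to $1$ beyond distance $2\varepsilon$, with derivative $O(1/\varepsilon)$.

Consider $G/(1-y)^{q-1}$ on $\{t\leqslant y\}$ and $G/y^{q-1}$ on $\{t\geqslant y\}$. Both are $O(y^2(1-y)^2)$, with gradients $O(y(1-y))$. So their products with $1-\eta_\varepsilon$ tend to zero in $C^1$.

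Choose a polynomial $Q_\varepsilon(t,y)$ within $\varepsilon$ of $\eta_\varepsilon G/(y(1-y))^q$ in $C^1([0,1]^2)$, and put $G_\varepsilon=(y(1-y))^qQ_\varepsilon$. Then $\int G_\varepsilon v\,dt=p_\varepsilon\omega$ for a polynomial $p_\varepsilon$. The functions $(G-G_\varepsilon)/(1-y)^{q-1}$ and $(G-G_\varepsilon)/y^{q-1}$ are polynomials on the respective triangles, and they tend to zero in $C^1$ there. By Step~3, $x-p_\varepsilon\omega$ is null as $\varepsilon\to0$.

Finally, $p_\varepsilon-\eta_\varepsilon x/\omega\to0$ in $C^1$ by the choice of $Q_\varepsilon$. Also $(1-\eta_\varepsilon)x/\omega\to0$ in $C^1$, because $x\in C^{L+2}(\R)$.
\end{proof}

Let $L'\geqslant L$ be an integer and $\omega_*=\beta_{L',L'}$. We call $g$ \emph{admissible} if $g=p\omega_*+x$, where $p$ is a polynomial, $x\in\cF$, $\ord x>2L'+1$, and the continuous function $g/\omega_*$ is positive on $[0,1]$.

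\begin{corollary}\label{cor:source}
The following hold for programs started from $(L,L)$.
\begin{enumerate}
\item[(a)] There is $\varepsilon_0>0$ such that, if $x\in\cF$, $\ord x>2L+1$ and $\|x\|_{C^L}\leqslant\varepsilon_0$, then $\omega+x$ is computed with payoff in $[0,2]$ and cost at most $2\omega$.
\item[(b)] Every admissible function is computed with a nonnegative payoff.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By \eqref{eq:taylor}, we can choose $\varepsilon_0$ so that $\|p_k\|\leqslant1/4$ for large $k$. With equal probabilities, compute $2p_k\omega$ by Lemma~\ref{lem:poly}(a) or $2(x-p_k\omega)$ by Proposition~\ref{prop:approx}. For large $k$, this computes $x$ with $|\xi|\leqslant1$ and cost at most $2\omega$. Now add $1$ to the payoff.

(b) It suffices to work with $L'$ in place of $L$, since we can first draw up to $(L',L')$ and finally run down. For some $\eta>0$ and all large $k$, we have $p+p_k>\eta$ on $[0,1]$. Then $(p+p_k-\eta)\omega_*$ is computed with a nonnegative payoff by Lemma~\ref{lem:poly}(b). So is $\eta\omega_*+(x-p_k\omega_*)$ for large $k$, and $g$ is the sum of the two.
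\end{proof}

\section{Construction of the promoter}\label{sec:real}

We now prove sufficiency in Theorem~\ref{thm:main}. The singularities of $f$ will be produced by rare long sojourns at the levels $s\in S$, and the smooth remainder by the programs of Section~\ref{sec:urn}.

Let $f$ satisfy (i)--(iii). Fix an integer $L\geqslant2$ larger than all the $\alpha_s$, and put
\[
\nu=2L+2,\qquad L'=\nu+1,\qquad\rho=\nu+2 .
\]
Admissible functions then have order greater than $\nu$. By (ii) and (iii), there is $\delta>0$ with $6\delta\omega\leqslant f$. The function $\tilde f=f-3\delta\omega$ still satisfies (i)--(iii), with the same $\alpha_s$ and $m_s$.

\subsection{Making the leading terms positive}

By Lemma~\ref{lem:split}, we can write $\tilde f=\sum_sT_s[\Theta_s]g_s^0$, where $\ord g_s^0>2L'+1$, $\Theta_s\in\cE(\alpha_s,m_s)$ and $\Theta_s\sim\tau^{m_s-1}e^{-\alpha_s\tau}$. The functions $g_s^0$ need not be positive. The lower bound \eqref{eq:lower} allows us to correct this.

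\begin{lemma}\label{lem:leading}
For each $s\in S$, there is a polynomial $P_s$ divisible by $\omega_*$ such that $g_s=g_s^0+(\alpha_s-A_s)P_s$ is admissible.
\end{lemma}

\begin{proof}
Write $\alpha,m,g$ for $\alpha_s,m_s,g_s^0$. We have
\begin{equation}\label{eq:asym}
T_s[\Theta_s]g(s\pm r)=\frac1r\int_r^1\Theta_s\big(\log(t/r)\big)\,g(s\pm t)\,dt .
\end{equation}
The other terms of $\tilde f$ have order greater than $2L'+1$ at $s$. So they are bounded near $s$, and they are $O(r^{2L'})$ if $s$ is an endpoint.

\emph{Case 1: $s\in\{0,1\}$ or $\alpha<1$.} By dominated convergence in \eqref{eq:asym},
\[
\frac{\tilde f(s\pm r)}{r^{\alpha-1}|\log r|^{m-1}}\longrightarrow\mu_\pm(g):=\int_0^1t^{-\alpha}g(s\pm t)\,dt .
\]
By \eqref{eq:lower}, $\mu_\pm(g)>0$ for each side of $s$ that meets $(0,1)$. Hence there is a continuous $h>0$ on $[0,1]$ with $\mu_\pm(h\omega_*)=\mu_\pm(g)$. Polynomials are dense in the common kernel of finitely many continuous functionals on $C[0,1]$. Approximating $h-g/\omega_*$, we get a polynomial $p$ such that $\mu_\pm(p\omega_*)=0$ and $g+p\omega_*$ is admissible. Set
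\[
P_s(y)=-\int_0^1t^{-\alpha}(p\omega_*)\big(s+t(y-s)\big)\,dt .
\]
Checking on powers of $y-s$ shows that $P_s$ is a polynomial with $(\alpha-A_s)P_s=p\omega_*$. It vanishes at $s$ to the same order as $p\omega_*$. At an endpoint other than $s$, it vanishes because $\mu_\pm(p\omega_*)=0$, and the differential equation then gives a zero of multiplicity at least $L'$.

\emph{Case 2: $0<s<1$ and $\alpha\geqslant1$.} If $\alpha=1$, then \eqref{eq:asym} gives $\tilde f(s\pm r)/|\log r|^m\to g(s)/m$, so $g(s)>0$. Choose a polynomial $p>0$ on $[0,1]$ with $\int_0^1(t-s)p\omega_*\,dt=0$, and let $P(y)=\int_y^1(t-s)p\omega_*\,dt$. Then $P$ is positive on $(0,1)$ and divisible by $\omega_*$, and
\[
(\alpha-A_s)P=(\alpha-1)P+(y-s)^2p\,\omega_* .
\]
After division by $\omega_*$, this is positive on $[0,1]$, except at $s$ when $\alpha=1$. So a large multiple of $P$ has the required property.
\end{proof}

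\subsection{Channels carrying the singularities}

A \emph{channel} at $s$ is a network consisting of one sojourn at level $s$, followed by $2(\nu+1)$ exponential sojourns of rate $\rho$. The latter alternate between levels $0$ and $1$, starting with a level different from $s$. Their role is to smooth the output.

Suppose that the first sojourn has density $\theta/w$, where $w=\int\theta$, and put $\Theta(\tau)=\int_\tau^\infty\theta$. When fed with $wg$, the channel has occupation and output
\[
\Occ_s[\theta]g=T_s[\Theta]g+U_sT_s[\theta]g\qquad\text{and}\qquad Z_sT_s[\theta]g .
\]
Here $Z_s$ is the product of the operators $\rho R_{0,\rho}$ and $\rho R_{1,\rho}$ attached to the exponential sojourns, and $U_s$ is $1/\rho$ times the sum of the nonempty partial products. We use the same formulas for signed $\theta$ and $g$.

\begin{lemma}\label{lem:channel}
Let $x\in\cF$ with $\ord x>0$. Then
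\begin{enumerate}
\item[(a)] $\ord_uU_sx\geqslant\min(\rho,\ord_ux)$ for all $u$, and $\ord_sU_sx\geqslant\min(\rho,\ord_sx+1)$;
\item[(b)] $\ord Z_sx>\nu$;
\item[(c)] $|U_sx(y)|\leqslant C\|x\|_{L^1}/(y(1-y))$ and $\|Z_sx\|_{C^{L+1}}\leqslant C\|x\|_{L^1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{lem:order}, and the bound on $U_s$ follows from \eqref{eq:res}. For $Z_s$, we use \eqref{eq:comm} and $\partial=A_0-A_1$. For $\lambda>1$,
\[
\partial R_{0,\lambda}R_{1,\lambda}=R_{0,\lambda-1}(A_0-A_1)R_{1,\lambda}=R_{0,\lambda-1}-R_{1,\lambda}-R_{0,\lambda-1}R_{1,\lambda},
\]
which is bounded on $L^1$. The same holds with the levels exchanged. By \eqref{eq:comm}, $\partial^{\nu+1}Z_s$ is a constant times a product of such operators, with $\lambda=2,\dots,\rho$. It is therefore bounded on $L^1$, and $\nu\geqslant L+1$.
\end{proof}

\begin{lemma}\label{lem:match}
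There are finitely many levels $s_i$, admissible functions $g_i$ and functions $\theta_i\in\cE_+$ such that
\[
\ord\Big(\tilde f-\sum_i\Occ_{s_i}[\theta_i]g_i\Big)>\nu .
\]
Every $s\in S$ occurs among the $s_i$. If $s_i=s$, then $\theta_i$ is asymptotic to a positive multiple of $\tau^{m_s-1}e^{-\alpha_s\tau}$.
\end{lemma}

\begin{proof}
Put $\theta_s=-\Theta_s'$ and $x_1=\tilde f-\sum_s\Occ_s[\theta_s]g_s$. By \eqref{eq:comm},
\[
x_1=-\sum_s\Big(\Theta_s(0)P_s+T_s[\alpha_s\Theta_s+\Theta_s']P_s+U_sT_s[\theta_s]g_s\Big).
\]
Since $\alpha_s\Theta_s+\Theta_s'\in\cE(\alpha_s,m_s-1)$, Lemmas~\ref{lem:order} and~\ref{lem:channel}(a) show that $x_1$ has type $(\alpha_s,m_s-1)$ at each $s$.

We now iterate. Given $x_l$, use Lemma~\ref{lem:split} to write $x_l=\sum_sT_s[\Theta_{s,l}]x_{s,l}$ with $\ord x_{s,l}>2L'+1$. Put $\theta_{s,l}=-\Theta_{s,l}'$ and
\[
x_{l+1}=x_l-\sum_s\Occ_s[\theta_{s,l}]x_{s,l}=-\sum_sU_sT_s[\theta_{s,l}]x_{s,l}.
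\]
We take $\Theta_{s,1}\in\cE(\alpha_s,m_s-1)$, which gives $\ord_sx_2>\alpha_s$. Whenever $\ord_sx_l>\gamma_s$ for all $s$, with $\alpha_s\leqslant\gamma_s\leqslant\nu$, we take $\Theta_{s,l}\in\cE(\gamma_s,0)$ and obtain $\ord_sx_{l+1}>\min(\nu,\gamma_s+1)$. So $\ord x_{d+1}>\nu$ for some $d\geqslant1$, and all the $\theta_{s,l}$ lie in $\cE(\alpha_s,m_s-1)$.

For small $\eta>0$, the functions $g_s\pm\eta x_{s,l}$ are admissible, and
\[
\theta_s(\tau)g_s+\sum_{l=1}^d\theta_{s,l}(\tau)x_{s,l}=\sum_{l=1}^d\sum_\pm\Big(\frac{\theta_s(\tau)}{2d}\pm\frac{\theta_{s,l}(\tau)}{2\eta}\Big)(g_s\pm\eta x_{s,l}).
\]
Each coefficient on the right lies in $\cE(\alpha_s,m_s)$ and is asymptotic to $(\alpha_s/2d)\tau^{m_s-1}e^{-\alpha_s\tau}$. Adding a large multiple of $e^{-\rho\tau}$ puts it in $\cE_+$. This changes the occupation only by a function of order greater than $\nu$.
\end{proof}

These channels have the right singularities, but their occupation may exceed $f$. We therefore keep only the long sojourns. For $k\in\mathbb N$, put
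\[
\theta_i^k=(1-e^{-\rho\tau})^k\,\theta_i\in\cE_+,\qquad w_i^k=\int_0^\infty\theta_i^k,\qquad c_k=\sum_i\Occ_{s_i}[\theta_i^k]g_i .
\]
Let $a_k=\sum_iw_i^kg_i$ be the total input of the corresponding channels, and $h_k$ their total output. We have $w_i^k\to0$. By Lemma~\ref{lem:channel}, $a_k$ and $h_k$ have order greater than $\nu$ and tend to zero in $C^{L+1}$.

\begin{lemma}\label{lem:rest}
The remainder $r_k=\tilde f-c_k$ has order greater than $\nu$, and $r_k\geqslant-\delta\omega$ for all large $k$.
\end{lemma}

\begin{proof}
The exponents of $\theta_i-\theta_i^k$ have real part greater than $\rho$, which gives the first claim. So the functions $r_k/\omega$ are continuous on $[0,1]$ and vanish at the endpoints. They increase with $k$. By compactness, it suffices to show that $\lim_kr_k(y)\geqslant0$ for each $y\in(0,1)$.

The tails $\Theta_i^k(\tau)=\int_\tau^\infty\theta_i^k$ decrease to zero, and
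\[
T_{s_i}[\Theta_i^k]g_i(y)\leqslant\|g_i\|_\infty\int_0^{|\log|y-s_i||}e^\tau\,\Theta_i^k(\tau)\,d\tau .
\]
This tends to zero locally uniformly off $s_i$, and uniformly if $\alpha_{s_i}>1$. The other terms of $c_k$ tend to zero locally uniformly on $(0,1)$ by Lemma~\ref{lem:channel}(c). Since $r_k\geqslant-c_k$, this settles every $y$ except the points $s\in S\cap(0,1)$ with $\alpha_s\leqslant1$. At such a point, choose $i$ with $s_i=s$. By monotone convergence,
\[
r_k(s)-r_0(s)\geqslant g_i(s)\int_0^\infty e^\tau\big(\Theta_i^0-\Theta_i^k\big)\,d\tau\longrightarrow\infty .\qedhere
\]
\end{proof}

\subsection{Closing the network}

Fix $\varepsilon=\delta/(9L)$ and take $k$ large. Since $r_k\in C^{L+1}(\R)$ is supported in $[0,1]$, we can write $r_k=P+e$, where $P$ is a polynomial divisible by $(y(1-y))^\nu$ and $\|e\|_{C^{L+1}}$ is as small as we wish. Then $\ord e>\nu$. The function $\Phi=J(a_k-h_k)$ is supported in $[0,1]$, because channels conserve mass. It has order greater than $\nu$, and it is small in $C^{L+1}$.

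We add two states, at levels $0$ and $1$ and with exit rate $2L$. They will carry the error $e$ and balance the flux $\Phi$. Put
\[
\psi_0=(1-y)(\varepsilon\omega+e)+\Phi,\qquad\psi_1=y(\varepsilon\omega+e)-\Phi,\qquad b_s=(2L-A_s)\psi_s\quad(s=0,1).
\]
By \eqref{eq:wait}, $(2L-A_0)((1-y)\omega)=(2L-A_1)(y\omega)=L\omega$. Hence $b_s=\varepsilon L(\omega+z_s)$, where $\ord z_s>2L+1$, and $\|z_s\|_{C^L}\leqslant\varepsilon_0$ if $k$ is large and $e$ is small. In particular, $b_s\geqslant0$ by Corollary~\ref{cor:source}(a). When fed with $b_s$, the state of level $s$ has occupation $\psi_s$ and output $2L\psi_s$. Moreover $A_0\psi_0+A_1\psi_1=\Phi'=a_k-h_k$, that is,
\begin{equation}\label{eq:balance}
a_k+b_0+b_1=h_k+2L(\psi_0+\psi_1).
\end{equation}

Next we supply the inputs. By Corollary~\ref{cor:source} and Lemma~\ref{lem:reverse}, each of $b_0$, $b_1$ and $w_i^kg_i$ is the first output of a network fed with a multiple of $\omega$. We connect that exit to the state or channel which requires it, and let the other particles leave. By \eqref{eq:balance}, the total output of the resulting system equals its total input, which is a multiple of $\omega$.

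The networks supplying $b_0$ and $b_1$ have occupation at most $4\varepsilon L\omega$ each. The network supplying $w_i^kg_i$ has occupation $O(w_i^k)\,\omega$, since $g_i$ does not depend on $k$. So the supplying networks have total occupation $Q\omega$, for a polynomial $Q\leqslant8\varepsilon L+o(1)$.

The occupation obtained so far is $c_k+\varepsilon\omega+e+Q\omega$. Since $f=c_k+P+e+3\delta\omega$, the missing part is
\[
P+(3\delta-\varepsilon-Q)\,\omega .
\]
This is $\omega$ times a polynomial. By Lemma~\ref{lem:rest} and $\varepsilon+8\varepsilon L\leqslant\delta$, that polynomial is at least $\delta-\|e/\omega\|_\infty-o(1)$. It is thus positive on $[0,1]$ when $k$ is large and $e$ is small. By Lemmas~\ref{lem:poly}(c) and~\ref{lem:reverse}, the missing part is the occupation of one more network, with input and output $\omega$.

All the parts are fed with multiples of $\omega$, so an initial random choice combines them into a single network. Its output equals its input, and its occupation is $f$. Lemma~\ref{lem:close} completes the proof of Theorem~\ref{thm:main}. \qed

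\section{Applications}\label{sec:appl}

\subsection{Rates, shapes and populations}

The theorem tells exactly which transcription rates can be inferred from a distribution when the number of states is unknown.

\begin{corollary}
Let $f$ be realizable, and let $S_f=\{s:\ord_sf<\infty\}$. Every promoter realizing $f$ has all the elements of $S_f$ among its rates, and some promoter realizing $f$ has no other rate.
\end{corollary}

\begin{proof}
A point that is not a rate is a regular point of system \eqref{eq:stat}, so it has infinite order. Conversely, deleting the points of infinite order from $S$ preserves (i)--(iii).
\end{proof}

\begin{corollary}
Every continuous piecewise polynomial density on $[0,1]$ that is positive on $(0,1)$ is realizable, with rates at its knots. Every finite mixture of realizable distributions is realizable.
\end{corollary}

\begin{proof}
For a piecewise polynomial, use Remark~\ref{rem:interior} at the interior knots. At an endpoint where $f$ vanishes to order $k$, take $(\alpha,m)=(k+1,1)$. For a mixture, take at each point the smallest $\alpha$ among the components, and the largest $m$ associated with it.
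\end{proof}

Thus a population of finitely many cell types with the same extreme transcription rates has exactly the mRNA distribution of a single ergodic promoter.

\subsection{Beta products}

Refractory promoters give Beta products in an extended sense \cite{H}. In the other direction we have the following.

\begin{corollary}
Every product of independent variables with distributions $\operatorname{Beta}(a_i,b_i-a_i)$, $1\leqslant i\leqslant N$, is realizable over $\{0,1\}$.
\end{corollary}

\begin{proof}
The density $f$ is positive on $(0,1)$. The recursion for its moments gives the hypergeometric equation
\[
\prod_i(a_i-A_0)f=\prod_i(b_i-A_0)(yf).
\]
Let $\alpha=\min a_i$, with multiplicity $m$, and let $\gamma=\sum(b_i-a_i)$. The convolution formula shows that $f\asymp y^{\alpha-1}|\log y|^{m-1}$ near $0$. It also shows that, near $1$, $f$ is $(1-y)^{\gamma-1}$ times a nonvanishing analytic function.

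On any branch, the equation shows that the lowest components at $0$ are killed by $\prod(a_i-A_0)$. Substituting $A_0=A_1+\partial$ shows that the lowest components at $1$ are killed by $\partial^{N-1}(A_1-\gamma)$, and hence by $A_1-\gamma$. So $f$ has types $(\alpha,m)$ at $0$ and $(\gamma,1)$ at $1$.
\end{proof}

In particular, the densities proportional to $-\log y$ and to $\sqrt{1-y}$ are realizable. However, the density proportional to their product,
\[
f(y)\propto-\sqrt{1-y}\,\log y ,
\]
is \emph{not} realizable over any $S$. It satisfies (i) and (ii), and it does not oscillate at the endpoints. But \eqref{eq:lower} forces $\alpha_1\geqslant5/2$, whereas continuation around $0$ adds a multiple of $\sqrt{1-y}$, so that $\ord_1f=3/2$. The branches cannot be omitted from condition (iii).

\subsection{Imitating feedback}

Consider the piecewise-deterministic two-state gene with inactivation rate $b>0$ and Hill activation rate $(k_0\zeta^h+k_1y^h)/(\zeta^h+y^h)$, where $k_0,k_1,\zeta>0$ and $h$ is a positive integer. Its stationary density is proportional to
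\[
y^{k_0-1}(1-y)^{b-1}(\zeta^h+y^h)^{(k_1-k_0)/h}.
\]
When $(k_1-k_0)/h$ is a nonnegative integer, this is a finite mixture of Beta densities (compare \cite{HBEG}), and so it is realizable. Otherwise it is singular at the zeros of $\zeta^h+y^h$, which lie outside $[0,1]$, and (i) fails. Hence a promoter without feedback can reproduce this density if and only if $(k_1-k_0)/h\in\{0,1,2,\dots\}$. In particular, it never can when the feedback is negative.

\section{Discussion and perspectives}\label{sec:disc}

Theorem~\ref{thm:main} identifies the class to which the known exact solutions of \eqref{eq:model} belong. Beta distributions, Beta products and Dirichlet projections are its simplest members. Every Fuchsian density that passes the positivity and dominance tests also occurs, whether or not it has a closed form. In particular, the overall shape of a mixing density places no restriction on a promoter of unknown size: the restrictions are analytic.

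Several questions remain. Our proof gives no useful bound on the number of states, and the promoters it builds are not meant to be biologically plausible. They also need not satisfy detailed balance, and it would be interesting to know which distributions are produced by reversible promoters. Finally, when transcription itself changes the promoter state \cite{SG}, the mRNA level need not be a Poisson mixture, and a characterization would have to be stated directly in terms of the counts.

\appendix
\section{A finite system for Fuchsian functions}

Systems of the form \eqref{eq:okubo} are said to be in Okubo normal form \cite{Ha}. We need a version that keeps track of orders, and prove it directly.

\begin{lemma}\label{lem:okubo}
Let $x\in\cF$. There are finitely many $\varphi_a\in\cM(x)$ of positive order, levels $s_a\in S$ and a real matrix $K$ such that \eqref{eq:okubo} holds in the sense of distributions. They can be chosen so that, for every integer $\nu\geqslant0$, each $g\in\cM(x)$ with $\ord g>\nu$ is a finite linear combination of the $J^j\varphi_a$ with $j\geqslant\nu$.
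\end{lemma}

\begin{proof}
Let $\cM_k=\{g\in\cM(x):\ord g>k\}$. For an integer $d$, let $W_d$ be the space of $g\in\cM_0$ all of whose branches are $O(|z|^d)$ in sectors at infinity. These spaces increase to $\cM_0$, and differentiation maps $W_d\cap\cM_1$ into $W_{d-1}$.

\emph{Each $W_d$ is finite-dimensional.} Choose branches $x_1,\dots,x_r$ that form a basis of the span of all branches of $x$. Their Wronskian is a rational function times a product of powers $(z-s)^{c_s}$, and they solve a monic equation of order $r$ with rational coefficients. Reducing modulo this equation, each $g\in\cM(x)$ can be written as $\sum_{k<r}a_kx^{(k)}$ with rational $a_k$. The functions $\sum_ka_kx_l^{(k)}$ are branches of $g$. If $g\in W_d$, they are holomorphic off $S$, $O(|z-s|^{-1})$ near each $s$, and $O(|z|^d)$ at infinity. By Cramer's rule, the poles of the $a_k$ on the Riemann sphere lie in a fixed finite set and have bounded orders. The claim follows.

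\emph{The quotient $\cM_0/\cM_1$ is finite-dimensional.} The $r$ branches above span all branches of $g$. Their exponents lie in finitely many fixed classes modulo $\mathbb Z$, and the powers of logarithms are bounded independently of $g$. So the vanishing of all components with $0<\Re\lambda\leqslant1$ amounts to finitely many linear conditions. We can therefore fix $d_0$ such that $W=W_{d_0}$ satisfies $W+\cM_1=\cM_0$.

\emph{The system.} Let $W^s$ consist of the $\varphi\in W$ with $\ord_u\varphi>1$ for all $u\neq s$. Let $\ell_s$ be the Lagrange polynomials of $S$. Given $\varphi\in W$, choose $\varphi^s\in W$ congruent to $\ell_s\varphi$ modulo $\cM_1$. Then $\varphi^s\in W^s$ and $\varphi-\sum_s\varphi^s\in W\cap\cM_1$, so the $W^s$ span $W$. Choose a basis $(\varphi_a)$ of $W$ with $\varphi_a\in W^{s_a}$. Since $(y-s_a)\varphi_a\in W_{d_0+1}\cap\cM_1$, this function is absolutely continuous on $\R$ and its derivative lies in $W$. This is \eqref{eq:okubo}.

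\emph{Generation.} If $g\in W_d$ with $d>d_0$, write $g=\varphi+v$ with $\varphi\in W$ and $v\in W_d\cap\cM_1$. Then $v=Jv'$ with $v'\in W_{d-1}$. By induction, $\cM_0\subset\sum_{j\geqslant0}J^jW$. If $\ord g>\nu$, apply this to $g^{(\nu)}\in\cM_0$ and use $g=J^\nu g^{(\nu)}$.
\end{proof}

\end{document}
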